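\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Db}{\mathbb D}
\newcommand{\Eb}{\mathbb E}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fd}{\mathfrak d}
\newcommand{\comp}{{\rm c}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\rcp}{{\rm rcp}}
\newcommand{\hcpa}{{\rm hcpa}}
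\newcommand{\dist}{{\rm dist}}
\newcommand{\Pinv}{{\rm P}_{\rm inv}}
\newcommand{\PS}{{\rm P}_\Sigma}

\begin{document}

\title[Independence and Pinsker algebras beyond amenability]{Combinatorial independence and Pinsker algebras beyond amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Li characterized the Pinsker von Neumann algebra of an amenable group action by means of combinatorial independence, $\ell_1$ geometry, and completely positive approximation entropy. We extend these characterizations to every probability-measure-preserving action of every infinite discrete group, using naive entropy and assuming neither ergodicity nor separability. We also prove a counterpart for the outer Pinsker algebra of a sofic group action. The main ingredient is a substitute for the Jewett--Krieger theorem, which itself we show to be false for free groups. For countable groups it also yields topological models that realize the naive or sofic measure entropy.
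\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has positive entropy when a definite proportion of its observations can be prescribed freely. For actions of amenable groups this principle links entropy to the Sauer--Perles--Shelah lemma and to the geometry of $\ell_1$ (see \cite{GW,KL07} and the survey \cite{GL}). Its measurable form is Theorem~3.7 of Kerr and Li \cite{KL09}. According to that theorem, an $L^\infty$ function $f$ lies outside the Pinsker von Neumann algebra if and only if it separates a measure IE-pair, if and only if all small $L^2$ perturbations of its orbit span $\ell_1$ along a fixed proportion of a F{\o}lner set, if and only if its completely positive (c.p.) approximation entropy is positive. When the action is ergodic, and either the group is countable or the space is metrizable, there is a further equivalent condition: every single function close to $f$ in $L^2$ has positive $\ell_1$-isomorphism density in the operator norm. This last condition compares measurable with topological dynamics, and its equivalence with the others was proved using the Jewett--Krieger theorem.

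Entropy theory has since been extended to nonamenable groups in several ways \cite{Bow20}. Naive entropy is defined for all groups and sofic entropy for sofic ones, and both reduce to the classical invariant in the amenable case. The topological theory of independence was carried over to sofic entropy by Kerr and Li \cite{KL13} and to naive entropy by Li and Rong \cite{LR}. On the measurable side there are Zhang's local variational principle \cite{Zhang} and Hayes's work on the outer Pinsker factor \cite{Hay1,Hay2}, but we know of no version of the above theorem for nonamenable groups.

The aim of this paper is to remove the hypotheses of amenability, ergodicity, countability, and metrizability from that theorem. There are two obstacles. The first, found by Li and Rong, is that positive density over arbitrary finite sets cannot be localized to pairs of points. We overcome it by measuring density over thickened sets $KF$, where $K$ is fixed and $F$ is arbitrary. The second is more serious. Without amenability there is no Rokhlin lemma, and the Jewett--Krieger theorem is false: every countable nonabelian free group has a free ergodic action with no uniquely ergodic model (Example~\ref{E-JK}). This answers a question of Seward \cite[Question~5.4]{OQ}.

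Our main result (Theorem~\ref{T-main}) applies to any probability-measure-preserving action of any infinite discrete group $G$. It states that an $L^\infty$ function $f$ lies outside the largest factor with zero naive entropy if and only if any one of several conditions holds, among them the following:
\begin{enumerate}
\item $f$ separates a measure IE-pair,
\item for some finite $K\subseteq G$ and every finite $F\subseteq G$, all small $L^2$ perturbations of the orbit of $f$ span $\ell_1$, with a uniform constant, along a subset of $KF$ of size proportional to $|F|$,
\item the c.p.\ approximation entropy with respect to $f$ is positive,
\item for some finite $K\subseteq G$, every function close to $f$ in $L^2$ has positive $\ell_1$-isomorphism density relative to $K$ in the operator norm.
\end{enumerate}
For amenable $G$, condition (4) is the last condition of Kerr and Li, now freed of its additional hypotheses. For general $G$ the set $K$ cannot be omitted (Example~\ref{E-K}). As consequences, an action of a countable group has zero naive entropy exactly when it has a topological model with zero naive topological entropy (Theorem~\ref{T-model}), and the Pinsker product formula holds for all infinite groups (Corollary~\ref{C-product}).

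The key to (4) is a cutoff construction (Proposition~\ref{P-cutoff}). We average over a sparse set of $n$ group elements, chosen so that atypical averages have exponentially small probability. A neighbourhood of bounded radius around the atypical set, in the graph defined by these elements, is only polynomially larger in measure. So we can taper a function to zero on the atypical set, slowly and at almost no cost. Iterating, we obtain for each ergodic action of a countable group a model in which every ergodic measure is either a copy of the given one or the point mass at a fixed point (Theorem~\ref{T-cone}).

The same construction applies to sofic entropy. We characterize the outer Pinsker algebra by independence and $\ell_1$ geometry in spaces of microstates (Theorem~\ref{T-sofic}), and we show that sofic measure entropy is the minimum of the sofic topological entropies of the models (Theorem~\ref{T-inverse}). For the latter result, and for the sofic analogue of (4), we do assume that the action is ergodic and has microstates.

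Section~\ref{S-IE} introduces the naive Pinsker algebra and measure IE-pairs. Section~\ref{S-cutoff} contains the cutoff construction and the results on the Jewett--Krieger theorem. The characterizations are proved in Section~\ref{S-naive} for naive entropy and in Section~\ref{S-sofic} for sofic entropy.

We finish the introduction with notation and three known lemmas. Throughout, $G$ is an infinite discrete group acting by measure-preserving transformations on a probability space $(X,\mu)$. We write $M=L^\infty(X,\mu)$, with operator norm $\|\cdot\|$ and $L^2$ norm $\|\cdot\|_\mu$. The orbit of $f\in M$ is written $(f\circ s)_{s\in G}$. The spectrum $\Omega$ of $M$ is a compact $G$-space on which $\mu$ is an invariant Radon measure, and $M=C(\Omega)=L^\infty(\Omega,\mu)$. Projections in $M$ are identified with clopen subsets of $\Omega$. A \emph{topological model} is a compact Hausdorff $G$-space with an invariant Radon probability measure whose $L^\infty$ algebra is equivariantly isomorphic to $(M,\mu)$.

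A finite family $(A_{s,1},A_{s,2})_{s\in J}$ of pairs of sets is \emph{independent} if $\bigcap_{s\in J}A_{s,\sigma(s)}$ is nonempty for every $\sigma\in\{1,2\}^J$, and \emph{$\mu$-independent} if all these intersections have positive measure. A finite family $(g_s)_{s\in J}$ in a normed space is a \emph{$\lambda$-$\ell_1$-family} if $\|\sum c_sg_s\|\ge\lambda^{-1}\sum|c_s|$ for all $c_s\in\Cb$. The first lemma is the case $k=2$ of \cite[Lemma~3.3]{KL07}, and the second is the Rosenthal--Dor argument \cite{Dor}.

\begin{lemma}\label{L-comb}
For every $b>0$ there is a $c>0$ with the following property. Let $(A_{s,1},A_{s,2})_{s\in W}$ be finitely many pairs of disjoint subsets of a set $Y$. If at least $e^{b|W|}$ members of $\bigvee_{s\in W}\{A_{s,1}^\comp,A_{s,2}^\comp\}$ are needed to cover $Y$, then the pairs are independent over some $J\subseteq W$ with $|J|\ge c|W|$.
\end{lemma}

\begin{lemma}\label{L-Dor}
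Let $z_1,z_2\in\Cb$ be distinct and $r=|z_1-z_2|/8$. Let $(g_s)_{s\in J}$ be bounded functions for which the pairs $(\{|g_s-z_1|\le r\},\{|g_s-z_2|\le r\})$ are independent (resp.\ $\mu$-independent). Then they form an $r^{-1}$-$\ell_1$-family for the supremum (resp.\ essential supremum) norm.
\end{lemma}

\begin{proof}
Multiplying the $c_s$ by $i$ if necessary, assume $\sum|{\rm Re}\,c_s|\ge\frac12\sum|c_s|$. Choose $x$ with $g_s(x)$ within $r$ of $z_1$ when ${\rm Re}\,c_s\ge0$ and of $z_2$ otherwise, and choose $y$ with the opposite pattern. Then $|\sum c_s(g_s(x)-g_s(y))|\ge(4r-2r)\sum|c_s|$.
\end{proof}

Following Elton \cite{Elton}, we detect $\ell_1$-families by averaging over signs. We write $\omega_s$ for independent uniformly distributed signs and $\Eb$ for the average over them. By Jensen's inequality $\Eb\|\sum_{s\in W}\omega_sg_s\|$ increases with $W$, and so
\begin{equation}\label{E-lower}
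\Eb\Big\|\sum_{s\in W}\omega_sg_s\Big\|\ge\lambda^{-1}|I|\quad\text{if $I\subseteq W$ indexes a $\lambda$-$\ell_1$-family.}
\end{equation}

\begin{lemma}\label{L-Rad}
Let $W$ be a finite set, over which all sums are taken.
\begin{enumerate}
\item If the $b_s$ are contractions in a finite-dimensional $C^*$-algebra of rank $n$, then $\Eb\|\sum\omega_sb_s\|\le(2|W|\ln(2n))^{1/2}$.
\item If the $a_s$ are bounded real functions on a set and the $k_s$ are real $1$-Lipschitz functions with $k_s(0)=0$, then $\Eb\|\sum\omega_s\,k_s\circ a_s\|\le2\,\Eb\|\sum\omega_sa_s\|$.
\item If the $a_s$ and $b_s$ are functions from a set to $[-1,1]$, then
\[ \textstyle\Eb\|\sum\omega_sa_sb_s\|\le4\,\Eb\|\sum\omega_sa_s\|+4\,\Eb\|\sum\omega_sb_s\|. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite[Theorem~4.1.1]{Tropp}, and for (2) see \cite[Theorem~4.12]{LT}. For (3) write $ab=(\frac{a+b}2)^2-(\frac{a-b}2)^2$ and apply (2) to $t\mapsto t^2/2$ on $[-1,1]$.
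\end{proof}

\section{Measure IE-pairs}\label{S-IE}

\subsection{Densities and the naive Pinsker algebra}

Let $\varphi$ be a nonnegative function on the finite subsets of $G$. For a nonempty finite set $K\subseteq G$ we put
\[ \fd_K(\varphi)=\liminf_{|F|\to\infty}\frac{\varphi(KF)}{|F|},\qquad \fd(\varphi)=\sup_K\fd_K(\varphi), \]
where $F$ ranges over all finite subsets of $G$. We call $\varphi$ \emph{subadditive} if it is increasing, $\varphi(Ws)=\varphi(W)$, and $\varphi(W\cup W')\le\varphi(W)+\varphi(W')$. In that case the limit infimum equals the infimum over all nonempty $F$, since $F$ can be replaced by a union of many disjoint right translates of itself.

The use of separated translates in the next proof is in the spirit of \cite[Section~7]{Bow16} and \cite[Section~3]{LR}.

\begin{lemma}\label{L-sum}
If $\varphi$ and $\varphi'$ are subadditive and $\fd(\varphi)=\fd(\varphi')=0$, then $\fd(\varphi+\varphi')=0$.
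\end{lemma}

\begin{proof}
Given $K$ and $\varepsilon>0$, choose a nonempty $F$ with $\varphi(KF)\le\varepsilon|F|$, and then a nonempty $E_0$ with $\varphi'(KFE_0)\le\varepsilon|E_0|/|F|^2$. Let $E\subseteq E_0$ be maximal such that the sets $Ft$ for $t\in E$ are pairwise disjoint. Then $E_0\subseteq F^{-1}FE$, so that $|E_0|\le|F|^2|E|$. Hence $(\varphi+\varphi')(KFE)\le\varepsilon|F||E|+\varepsilon|E|\le2\varepsilon|FE|$.
\end{proof}

For a finite measurable cover $\cU$ of $X$ set $\cU^W=\bigvee_{s\in W}s^{-1}\cU$. Let $H_\cU(W)$ be the infimum of the Shannon entropies $H(\cQ)$ of finite measurable partitions $\cQ$ refining $\cU^W$. This function is subadditive. The \emph{naive entropy} of a partition $\cP$ is $\fd_{\{e\}}(H_\cP)$, and that of the action is the supremum over $\cP$ \cite{Bow20}.

We call $\cU$ \emph{negligible} if $\fd(H_\cU)=0$. For a partition $\cP$ this means that every $\cP^K$ has zero naive entropy. Negligibility passes to coarser covers and to translates, and by Lemma~\ref{L-sum} to joins. If $\cQ$ is a partition and $\cU\vee\cQ$ refines $\cP$, then
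\begin{equation}\label{E-cont}
\fd_K(H_\cP)\le\fd_K(H_\cU)+|K|H(\cQ).
\end{equation}
Consequently the sets $A$ for which $\{A,A^\comp\}$ is negligible form an invariant $\sigma$-algebra. The corresponding von Neumann subalgebra $\fP_X\subseteq M$ is the largest invariant one on which the action has zero naive entropy, and we call it the \emph{naive Pinsker algebra}. For amenable $G$ the naive entropy of a partition is its usual entropy \cite{DFR}, so that $\fP_X$ is the usual Pinsker von Neumann algebra.

The following variant of the example in \cite[Section~5]{LR} shows why $K$ is needed. It also shows that sets of zero naive entropy need not form an algebra, which is why our definition differs from the one suggested in \cite[Section~2.7]{Bow20}.

\begin{example}\label{E-K}
Let $G$ be free on $a,b$, let $\Lambda=\langle a\rangle$, and let $G$ shift $\{0,1\}^{G/\Lambda}$ with the uniform product measure. The coordinate function $f$ at $\Lambda$ is $\Lambda$-invariant, so the partition $\cP$ it defines has zero naive entropy, as do all translates of $\cP$. The pairs $\{t^{-1}\Lambda,t^{-1}b^{-1}\Lambda\}$ for $t\in G$ are distinct edges of a tree with vertex set $G/\Lambda$. Hence for $K=\{e,b\}$ the partition $\cP^{KF}$ involves more than $|F|$ coordinates, and $\fd_K(H_\cP)\ge\ln2$. Thus $f\notin\fP_X$, although the orbit of $f$ is constant along arbitrarily large finite sets.
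\end{example}

\begin{lemma}\label{L-typical}
Let $\cU$ be negligible, let $K$ be nonempty and finite, and let $b,\delta>0$. Then there are arbitrarily large finite sets $F$ for which some partition $\cQ$ refining $\cU^{KF}$ has at most $e^{b|F|}$ atoms whose union has measure at least $1-\delta$. If $\cU$ is a partition we may take $\cQ=\cU^{KF}$.
\end{lemma}

\begin{proof}
Arrange that $H(\cQ)\le b\delta|F|$. By Markov's inequality for the information function, the atoms of measure less than $e^{-b|F|}$ have total measure at most $\delta$.
\end{proof}

\subsection{Definition and existence of measure IE-pairs}

For measurable sets $A_1,A_2$ and $\delta>0$, let $\varphi_{A_1,A_2,\delta}(W)$ be the minimum, over all $D$ with $\mu(D)\ge1-\delta$, of the largest size of a set $J\subseteq W$ over which the pairs $(D\cap s^{-1}A_1,D\cap s^{-1}A_2)$ are $\mu$-independent.

\begin{definition}
The pair $(A_1,A_2)$ has \emph{positive $\mu$-independence density} if $\fd(\varphi_{A_1,A_2,\delta})>0$ for some $\delta>0$. When $X$ is a compact Hausdorff $G$-space and $\mu$ is a Radon measure, $(x_1,x_2)\in X^2$ is a \emph{$\mu$-IE-pair} if all pairs of Borel neighbourhoods of $x_1$ and $x_2$ have positive $\mu$-independence density.
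\end{definition}

This is the definition of \cite{KL09} with F{\o}lner sets replaced by thickened sets.

\begin{lemma}\label{L-indep}
For disjoint measurable sets $A_1,A_2$ the following are equivalent:
\begin{enumerate}
\item the cover $\cU=\{A_1^\comp,A_2^\comp\}$ is not negligible,
\item there are a finite set $K$ and $d,\delta>0$ such that, for every nonempty finite $F$ and all sets $D_s$, $s\in KF$, of measure at least $1-\delta$, the pairs $(D_s\cap s^{-1}A_1,D_s\cap s^{-1}A_2)$ are $\mu$-independent over some $J\subseteq KF$ with $|J|\ge d|F|$,
\item $(A_1,A_2)$ has positive $\mu$-independence density.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Take $K$ and $a>0$ with $H_\cU(KF)\ge2a|F|$ for all $F$. If $\delta$ is small, the partitions
\[ \cQ_s=\{D_s,\ s^{-1}A_1\setminus D_s,\ s^{-1}A_1^\comp\setminus D_s\} \]
have entropy at most $a/|K|$. Put $\cV=\bigvee_{s\in KF}\{(D_s\cap s^{-1}A_1)^\comp,(D_s\cap s^{-1}A_2)^\comp\}$. The join of $\cV$ with all the $\cQ_s$ refines $\cU^{KF}$. So at least $e^{a|F|}\ge e^{(a/|K|)|KF|}$ members of $\cV$ are needed to cover $X$ up to a null set. Discard the null atoms of the finite algebra generated by the sets involved, and apply Lemma~\ref{L-comb} with $b=a/|K|$.

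(2)$\Rightarrow$(3). Take all the $D_s$ equal.

(3)$\Rightarrow$(1). Suppose that $\cU$ is negligible. Given $K,b,\delta$, take $F$ and $\cQ$ as in Lemma~\ref{L-typical}, and let $D$ be the union of the atoms provided there. For $J\subseteq KF$, each atom meets at most one of the sets $\bigcap_{s\in J}s^{-1}A_{\sigma(s)}$. Thus $\mu$-independence inside $D$ forces $2^{|J|}\le e^{b|F|}$. As $b$ is arbitrary, (3) fails.
\end{proof}

\begin{lemma}\label{L-local}
Let $\cN$ be a nonempty class of finite Borel covers of a compact Hausdorff space which is closed under joins and under passing to coarser covers. Let $A_1,A_2$ be disjoint closed sets with $\{A_1^\comp,A_2^\comp\}\notin\cN$. Then there is a point $(x_1,x_2)\in A_1\times A_2$ such that $\{(U_1\cap A_1)^\comp,(U_2\cap A_2)^\comp\}\notin\cN$ for all open sets $U_1\ni x_1$ and $U_2\ni x_2$.
\end{lemma}

\begin{proof}
Otherwise compactness gives finite Borel partitions $\{B_i\}$ of $A_1$ and $\{C_j\}$ of $A_2$ with $\{B_i^\comp,C_j^\comp\}\in\cN$ for all $i,j$. A member of the join of these covers either lies in every $B_i^\comp$ or lies in every $C_j^\comp$. So the join refines $\{A_1^\comp,A_2^\comp\}$, a contradiction.
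\end{proof}

\begin{proposition}\label{P-pair}
Suppose that $X$ is a compact Hausdorff $G$-space and $\mu$ is a Radon measure. If $f\in C(X)$ does not belong to $\fP_X$, then $f(x_1)\ne f(x_2)$ for some $\mu$-IE-pair $(x_1,x_2)$.
\end{proposition}

\begin{proof}
There is a closed set $C\subseteq\Cb$ such that, with $A_1=f^{-1}(C)$, the partition $\cP=\{A_1,A_1^\comp\}$ is not negligible. Put $A_2=\{x:\dist(f(x),C)\ge\gamma\}$ and $\cQ=\{A_1\cup A_2,(A_1\cup A_2)^\comp\}$. Then $\{A_1^\comp,A_2^\comp\}\vee\cQ$ refines $\cP$, and $H(\cQ)\to0$ as $\gamma\to0$. By \eqref{E-cont}, the cover $\{A_1^\comp,A_2^\comp\}$ is not negligible for small $\gamma>0$. Now apply Lemmas~\ref{L-local} and~\ref{L-indep}.
\end{proof}

\section{Uniform averages and topological models}\label{S-cutoff}

\subsection{Cutoffs}

Write $\Pinv$ for the conditional expectation onto the invariant functions. By the mean ergodic theorem, valid for any group of unitaries, $\Pinv u$ lies in the $L^2$-closed convex hull of the orbit of $u$. The same convex combinations can be used for finitely many $u$ at once.

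\begin{lemma}\label{L-LD}
Let $L$ be a nonempty finite set of real contractions in $M$ with $\Pinv u=0$ for all $u\in L$. Let $W\subseteq G$ be finite, $0<\eta\le1$, and $n\ge1$. Then there is a set $E\subseteq G$ of size $n$ such that the sets $Wt$ for $t\in E$ are pairwise disjoint and
\[ \mu\Big(\Big\{\max_{u\in L}\frac1n\sum_{t\in E}u\circ t>\eta\Big\}\Big)\le|L|e^{-\eta^2n/8}. \]
\end{lemma}

\begin{proof}
We may assume $e\in W$. Set $\theta=\eta/4$. Suppose that $t_1,\dots,t_j$ have been chosen, where $j\ge0$, and put
\[ w_u=\exp\Big(\theta\sum_{i\le j}u\circ t_i\Big),\qquad Z_j=\sum_{u\in L}\mu(w_u). \]
There is a finitely supported probability vector $(a_t)$ on $G$ making $\|\sum_ta_t\,u\circ t\|_\mu$ as small as we like for all $u\in L$. Translating it on the right does not change these norms. Since $G$ is infinite, we may therefore assume that its support avoids $W^{-1}W\{t_1,\dots,t_j\}$. Some element $t_{j+1}$ of the support then satisfies
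\[ \sum_{u\in L}\mu\big((u\circ t_{j+1})w_u\big)\le\theta Z_j. \]
As $e^{\theta u}\le1+\theta u+\theta^2$, we get $Z_{j+1}\le(1+2\theta^2)Z_j$. Thus $Z_n\le|L|e^{2\theta^2n}$. By Markov's inequality the measure in question, for $E=\{t_1,\dots,t_n\}$, is at most $e^{-\theta\eta n}Z_n\le|L|e^{-\eta^2n/8}$.
\end{proof}

\begin{definition}
A function $\chi\in M$ is a \emph{$(W,\eta)$-cutoff} if $0\le\chi\le1$, $\mu(\{\chi\ne1\})\le\eta$, and $\|\chi\circ s-\chi\|\le\eta$ for all $s\in W$.
\end{definition}

A finite or countable product of $(W,\eta_n)$-cutoffs is a $(W,\sum\eta_n)$-cutoff.

\begin{proposition}\label{P-cutoff}
Let $L$, $W$, and $\eta$ be as in Lemma~\ref{L-LD}, and let $N\subseteq M$ be an invariant von Neumann subalgebra containing $L$. Then there are a nonempty finite set $E\subseteq G$, with the sets $Wt$ for $t\in E$ pairwise disjoint, and a $(W\cup WE,\eta)$-cutoff $\chi\in N$ taking finitely many values, such that
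\[ \frac1{|E|}\sum_{t\in E}u\circ t\le\eta\quad\text{a.e.\ on }\{\chi>0\}\quad\text{for all }u\in L. \]
\end{proposition}

\begin{proof}
Fix an integer $m\ge1/\eta$. For a given $n$, take $E$ from Lemma~\ref{L-LD} and let $B$ be the exceptional set there. Let $S$ consist of $e$, the elements of $W\cup WE$, and their inverses. Define
\[ \chi=\frac1m\sum_{j=0}^{m-1}\boldsymbol 1_{X\setminus S^jB}\in N. \]
Thus $m\chi(x)$ is the smaller of $m$ and the least $j$ with $x\in S^jB$. So $\chi$ vanishes on $B$, and $|\chi\circ s-\chi|\le1/m$ for $s\in S$. Finally,
\[ \mu(\{\chi\ne1\})\le|S|^m\mu(B)\le\big(1+2|W|(n+1)\big)^m|L|e^{-\eta^2n/8}, \]
which is at most $\eta$ for large $n$.
\end{proof}

\subsection{A substitute for the Jewett--Krieger theorem}

Free ergodic actions of countable amenable groups have uniquely ergodic models (see \cite{Weiss}). For general groups we obtain uniqueness up to a scaling parameter.

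\begin{theorem}\label{T-cone}
Suppose that $G$ is countable, $(X,\mu)$ is standard, and the action is ergodic. Let $G$ act trivially on $[0,1]$. After discarding an invariant null set from $X$, there are a compact metrizable $G$-space $Y$ and an equivariant Borel map $\pi:[0,1]\times X\to Y$ such that
\begin{enumerate}
\item $\pi$ collapses $\{0\}\times X$ to a point and identifies no other points,
\item the invariant Borel probability measures on $Y$ are the measures $\pi_*(m\times\mu)$, where $m$ is a Borel probability measure on $[0,1]$.
\end{enumerate}
In particular, $Y$ is a topological model, and every ergodic measure on it is either isomorphic to $\mu$ or the point mass at a fixed point.
\end{theorem}

\begin{proof}
Let $\Db$ be the closed unit disk, and let $G$ act on $\Db^G$ by $(ty)_s=y_{st}$. Enumerate $G=\{s_1,s_2,\dots\}$ and use the metric $\sum_k2^{-k}|y_{s_k}-y'_{s_k}|$. Give the probability measures on $\Db^G$ the associated Kantorovich metric. Multiplication by $\theta\in[0,1]$ is equivariant and $1$-Lipschitz, and we write $\theta_*$ for the induced map on measures. For Borel $g:X\to\Db$ put $\pi_g(x)=(g(sx))_{s\in G}$ and $\nu_g=(\pi_g)_*\mu$.

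Let $g_0$ be a Borel injection of $X$ into the unit circle. Given $g_{n-1}$, choose a finite set $L_n$ of continuous functions $\Db^G\to[-\frac12,\frac12]$ and $0<\eta_n\le2^{-n-1}$ such that every probability measure agreeing with $\nu_{g_{n-1}}$ to within $\eta_n$ on $L_n$ is within $2^{-n}$ of it. Choose a finite set $W_n$ containing $e,s_1,\dots,s_n$ and, if $n>1$, containing $W_{n-1}\cup W_{n-1}E_{n-1}$. By ergodicity, Proposition~\ref{P-cutoff} applies to $W_n$, $\eta_n$, and the functions $\pm(u\circ\pi_{g_{n-1}}-\nu_{g_{n-1}}(u))$ for $u\in L_n$. It yields $E_n$ and $\chi_n$, and we set $g_n=g_{n-1}\chi_n$.

Put $\chi_{\ge n}=\prod_{k\ge n}\chi_k$, a $(W_nE_n,2^{-n})$-cutoff, and $g=g_0\chi_{\ge1}=g_{n-1}\chi_{\ge n}$. Discard an invariant null set so that the pointwise estimates on the cutoffs hold everywhere. Since $\mu(\{g\neq0\})\ge\frac12$, by ergodicity we may also assume that $g$ does not vanish identically on any orbit. Define $\pi(\theta,x)=\theta\pi_g(x)$ and let $Y$ be the closure of the image. If $\theta>0$ then $\pi(\theta,x)$ has a nonzero coordinate $\theta g(sx)$. Its argument determines $x$, and its modulus then determines $\theta$. This proves (1).

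For $y\in\Db^G$ write $m_n(y)=|E_n|^{-1}\sum_{t\in E_n}\delta_{ty}$. Fix $x\in X$ and put $\theta=\chi_{\ge n}(x)$. For $s\in W_n$ and $t\in E_n$ we have $|g(stx)-\theta g_{n-1}(stx)|\le2^{-n}$. Hence $m_n(\pi_g(x))$ is within $3\cdot2^{-n}$ of $\theta_*m_n(\pi_{g_{n-1}}(x))$. The latter is within $2^{-n}$ of $\theta_*\nu_{g_{n-1}}$: this is trivial if $\theta=0$, and otherwise it holds because $\chi_n(x)>0$. Also $\nu_{g_{n-1}}$ is within $\mu(|g-g_{n-1}|)\le2^{-n}$ of $\nu_g$.

By scaling and continuity, $m_n(y)$ is therefore within $5\cdot2^{-n}$ of the compact set $\Theta=\{\theta_*\nu_g:0\le\theta\le1\}$ for every $y\in Y$. An invariant measure $\nu$ on $Y$ equals $\int m_n(y)\,d\nu(y)$ for every $n$, so it lies in the closed convex hull of $\Theta$. This gives (2).
\end{proof}

The additional measures cannot in general be eliminated.

\begin{example}\label{E-JK}
Let $G$ be a countable free group with free generators $a,b,\dots$. We construct a free ergodic action with no uniquely ergodic model.

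Let $X=\bigsqcup_{n\ge1}X_n$ with $\mu(X_n)=2^{-n}$, and let $\beta$ be an action that preserves each $X_n$ and is a nontrivial Bernoulli shift on it. Let $c$ be a measure-preserving involution that, for each $n$, exchanges a subset of $X_n$ of measure $8^{-n}$ with a subset of $X_{n+1}$, and is the identity elsewhere. Define a new action by letting $a$ act as $c\beta_a$ and leaving the other generators unchanged. Since $b$ is ergodic on each $X_n$, an invariant set is a union of some of the $X_n$, and is then $c$-invariant. So the new action is ergodic. Multiplying both actions by a further Bernoulli shift, we may assume that it is also free. For each $s\in G$, the two actions of $s$ agree on a proportion of $X_n$ tending to $1$.

Suppose that $(Y,\nu)$ is a uniquely ergodic model, and let $\nu_n$ be the normalized restriction of $\nu$ to the set corresponding to $X_n$. These measures are asymptotically invariant, so $\nu_n\to\nu$ weak$^*$. Let $Tu$ be the average of $u\circ s$ over $s\in\{a^{\pm1},b^{\pm1}\}$. For a Bernoulli shift this operator has norm $\sqrt3/2$ on functions of mean zero \cite{Kesten}. Hence for $u\in C(Y)$,
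\[ \|Tu-\nu_n(u)\|_{\nu_n}\le\tfrac{\sqrt3}2\|u-\nu_n(u)\|_{\nu_n}+o(1). \]
Letting $n\to\infty$, we see that $T$ has norm at most $\sqrt3/2$ on $L^2(Y,\nu)\ominus\Cb\boldsymbol 1$. This is impossible, because $\mu(X_n)\to0$ and $\langle T\boldsymbol 1_{X_n},\boldsymbol 1_{X_n}\rangle/\mu(X_n)\to1$.
\end{example}

\section{Combinatorial independence and the naive Pinsker algebra}\label{S-naive}

In this section the infinite group $G$ and the action are arbitrary.

For $g\in M$ and $\lambda>0$, let $\varphi_{g,\lambda}(W)$ be the largest size of a set $I\subseteq W$ such that $(g\circ s)_{s\in I}$ is a $\lambda$-$\ell_1$-family in the operator norm. We say that $g$ has \emph{positive $\ell_1$-isomorphism density relative to $K$} if $\fd_K(\varphi_{g,\lambda})>0$ for some $\lambda$. Define $\varphi_{g,\lambda,\delta}(W)$ in the same way using the family $(p\cdot g\circ s)_{s\in I}$, and then minimizing over projections $p$ with $\mu(p)\ge1-\delta$.

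For a finite set $\Upsilon\subseteq M$, let $\rcp_\mu(\Upsilon,\delta)$ be the least rank of a finite-dimensional $C^*$-algebra $B$ admitting unital completely positive maps $\psi_1:M\to B$ and $\psi_2:B\to M$ with $\mu\circ\psi_2\psi_1=\mu$ and $\|\psi_2\psi_1(u)-u\|_\mu<\delta$ for $u\in\Upsilon$ \cite{Voi}. Writing $\alpha$ for the action on $M$, we set
\[ \hcpa_\mu(\alpha,\Upsilon)=\sup_{\delta>0}\,\fd\big(W\mapsto\ln\rcp_\mu(\{u\circ s:u\in\Upsilon,\,s\in W\},\delta)\big) \]
and $\hcpa_\mu(\alpha)=\sup_\Upsilon\hcpa_\mu(\alpha,\Upsilon)$.

We will work with the subadditive function
\[ R_g(W)=\Eb\Big\|\sum_{s\in W}\omega_s\,g\circ s\Big\|, \]
which by \eqref{E-lower} satisfies $\varphi_{g,\lambda}\le\lambda R_g$. If $\|g\|\le1$ and $\chi$ is a $(W,\eta)$-cutoff, then
\begin{equation}\label{E-slow}
\Big\|\sum_{s\in W}\omega_s\,(g\chi)\circ s-\chi\sum_{s\in W}\omega_s\,g\circ s\Big\|\le\eta|W|.
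\end{equation}

\begin{lemma}\label{L-small}
Let $g\in\fP_X$, let $K$ be nonempty and finite, and let $\varepsilon,\delta>0$. Then there are arbitrarily large finite sets $F$ admitting a projection $p\in\fP_X$ with $\mu(p)\ge1-\delta$ and $\Eb\|p\sum_{s\in KF}\omega_s\,g\circ s\|\le\varepsilon|F|$.
\end{lemma}

\begin{proof}
We may assume $\|g\|\le1$. Choose a negligible partition $\cP$ and a $\cP$-measurable contraction $g'$ with $\|g-g'\|\le\varepsilon/(2|K|)$. Apply Lemma~\ref{L-typical} to $\cP$, and let $p$ be the indicator of the union of the resulting atoms. By Lemma~\ref{L-Rad}(1) the expectation in question is at most
\[ \varepsilon|F|/2+\big(2|K||F|(\ln2+b|F|)\big)^{1/2}. \]
This is at most $\varepsilon|F|$ when $b$ is small and $F$ is large.
\end{proof}

The next lemma replaces the projection $p$, which breaks equivariance, by a modification of $g$ itself.

\begin{lemma}\label{L-step}
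Let $g\in\fP_X$ with $\|g\|\le1$, let $K,W\subseteq G$ be finite with $e\in K$, and let $\varepsilon,\eta\in(0,1]$. Then there are a $(W,\eta)$-cutoff $\chi\in\fP_X$ and a nonempty finite set $F'$ with $R_{g\chi}(KF')\le\varepsilon|F'|$.
\end{lemma}

\begin{proof}
Put $\gamma=\min(\eta/2,\varepsilon/(8|K|))$. By Lemma~\ref{L-small} there are a nonempty $F$ and a projection $p\in\fP_X$ with $\mu(1-p)\le\gamma^2$ and
\[ \Eb\Big\|p\sum_{s\in KF}\omega_s\,g\circ s\Big\|\le\frac\varepsilon2|F|. \]
The function $w=\Pinv(1-p)$ belongs to $\fP_X$. The indicator $q$ of $\{w\le\gamma\}$ is invariant, and $\mu(1-q)\le\gamma$. Apply Proposition~\ref{P-cutoff} to $N=\fP_X$, $L=\{1-p-w\}$, the set $W\cup KF$, and the tolerance $\gamma$, obtaining $E$ and $\chi_0$. Then $\chi=q\chi_0$ is a $(W\cup KFE,2\gamma)$-cutoff, and
\[ \chi\sum_{t\in E}(1-p)\circ t\le2\gamma|E|. \]

Let $F'=FE$. The sets $KFt$ for $t\in E$ partition $KF'$, and $|F'|=|F||E|$. With $S_t=\sum_{s\in KF}\omega_{st}\,g\circ s$ we have $\sum_{r\in KF'}\omega_r\,g\circ r=\sum_{t\in E}S_t\circ t$. Splitting $S_t=pS_t+(1-p)S_t$ and using $\|S_t\|\le|KF|$, we get
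\[ \Big\|\chi\sum_{t\in E}S_t\circ t\Big\|\le\sum_{t\in E}\|pS_t\|+2\gamma|KF||E|. \]
Average over the signs and apply \eqref{E-slow} to obtain
\[ R_{g\chi}(KF')\le\frac\varepsilon2|F||E|+4\gamma|KF||E|\le\varepsilon|F'|. \qedhere \]
\end{proof}

\begin{proposition}\label{P-dense}
Let $f\in\fP_X$ and $\eta\in(0,1]$, and let $\mathcal K$ be a countable collection of nonempty finite subsets of $G$. Then there is a $\chi\in\fP_X$ with $0\le\chi\le1$ and $\mu(\{\chi\ne1\})\le\eta$ such that $\fd_K(R_{f\chi})=0$ for all $K\in\mathcal K$.
\end{proposition}

\begin{proof}
We may assume that $\|f\|\le1$ and that each $K\in\mathcal K$ contains $e$. Let $K_1,K_2,\dots$ list each member of $\mathcal K$ infinitely often, and put $\eta_n=2^{-n}\eta/\max_{k\le n}|K_k|$. By Lemma~\ref{L-step} we can recursively choose nonempty sets $F_n$ and $(\bigcup_{k<n}K_kF_k,\eta_n)$-cutoffs $\chi_n\in\fP_X$ with
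\[ R_{f\chi_1\cdots\chi_n}(K_nF_n)\le|F_n|/n. \]
Put $\chi=\prod_n\chi_n$. The product $\prod_{k>n}\chi_k$ is a $(K_nF_n,2^{-n}/|K_n|)$-cutoff. So \eqref{E-slow} gives $R_{f\chi}(K_nF_n)\le(1/n+2^{-n})|F_n|$. Since $R_{f\chi}$ is subadditive, the conclusion follows.
\end{proof}

\begin{theorem}\label{T-main}
Let an infinite discrete group $G$ act by measure-preserving transformations on a probability space $(X,\mu)$, and let $f\in L^\infty(X,\mu)$. The following are equivalent:
\begin{enumerate}
\item $f\notin\fP_X$,
\item $f$ separates the two points of some $\mu$-IE-pair in $\Omega^2$,
\item there are a finite set $K\subseteq G$ and $d,\delta,\lambda>0$ such that, for every nonempty finite $F\subseteq G$ and all $g_s\in M$ with $\|g_s-f\circ s\|_\mu<\delta$ for $s\in KF$, some $I\subseteq KF$ with $|I|\ge d|F|$ indexes a $\lambda$-$\ell_1$-family $(g_s)_{s\in I}$,
\item $\fd(\varphi_{f,\lambda,\delta})>0$ for some $\lambda,\delta>0$,
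\item $\hcpa_\mu(\alpha,\{f\})>0$,
\item $\hcpa_\mu(\beta)>0$, where $\beta$ is the action on the von Neumann algebra $N$ generated by the orbit of $f$,
\item there are a finite set $K\subseteq G$ and $\delta>0$ such that every $g\in M$ with $\|g-f\|_\mu<\delta$ has positive $\ell_1$-isomorphism density relative to $K$.
\end{enumerate}
If $G$ is countable, they are also equivalent to:
\begin{enumerate}
\item[(8)] the same as {\rm(7)} with $K$ allowed to depend on $g$.
\end{enumerate}
If $X$ is a compact Hausdorff $G$-space, $\mu$ is Radon, and $f\in C(X)$, they are also equivalent to each of:
\begin{enumerate}
\item[(9)] $f$ does not descend to any topological factor of $X$ on which the image of $\mu$ has zero naive entropy,
\item[(10)] $f$ separates the two points of some $\mu$-IE-pair in $X^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $f=0$ is trivial, so we assume $\|f\|=1$.

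(1)$\Rightarrow$(2). Apply Proposition~\ref{P-pair} to $\Omega$.

(2)$\Rightarrow$(3). Let $z_1\neq z_2$ be the values of $f$ at the two points, and put $r=|z_1-z_2|/8$. The disjoint neighbourhoods $A_j=\{|f-z_j|\le r/2\}$ satisfy condition (2) of Lemma~\ref{L-indep} with some $K,d,\delta_0$. Put $\delta=r\delta_0^{1/2}/2$. If $\|g_s-f\circ s\|_\mu<\delta$, then $D_s=\{|g_s-f\circ s|\le r/2\}$ has measure at least $1-\delta_0$, and $|g_s-z_j|\le r$ on $D_s\cap s^{-1}A_j$. Lemma~\ref{L-Dor} yields (3) with $\lambda=1/r$.

(3)$\Rightarrow$(4). Take $g_s=p\cdot f\circ s$, where $\mu(1-p)\le\delta^2/2$.

(4)$\Rightarrow$(1). If $f\in\fP_X$, then Lemma~\ref{L-small} and \eqref{E-lower} give $\fd_K(\varphi_{f,\lambda,\delta})=0$ for all $K,\lambda,\delta$.

(3)$\Rightarrow$(5). Let $(\psi_1,\psi_2,B)$ approximate $\{f\circ s:s\in KF\}$ to within $\delta$, and let $n$ be the rank of $B$. Apply (3) to $g_s=\psi_2\psi_1(f\circ s)$. Since $\psi_2$ is contractive, the contractions $\psi_1(f\circ s)$ for $s\in I$ form a $\lambda$-$\ell_1$-family. Lemma~\ref{L-Rad}(1) gives $|I|/\lambda\le(2|I|\ln(2n))^{1/2}$, so that $\ln(2n)\ge d|F|/(2\lambda^2)$.

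(5)$\Rightarrow$(6). Composing with the conditional expectation onto $N$ turns approximations for $N$ into approximations for $M$. Hence $\hcpa_\mu(\alpha,\{f\})\le\hcpa_\mu(\beta)$.

(6)$\Rightarrow$(1). Suppose that $f\in\fP_X$, so that $N\subseteq\fP_X$. Let $\Upsilon$ be a finite set of contractions in $N$ and let $\delta>0$. Choose a finite partition $\cP$ in $N$ such that each $u\in\Upsilon$ is within $\delta/4$ of a $\cP$-measurable contraction. Given $K$ and $b$, Lemma~\ref{L-typical} provides arbitrarily large $F$ and at most $e^{b|F|}$ atoms of $\cP^{KF}$ whose union has measure at least $1-\delta^2/16$. Let $B$ be the unital algebra generated by these atoms. Each $u\circ s$ with $s\in KF$ is within $\delta/2$ of $B$ in $L^2$. The conditional expectation onto $B$ and the inclusion thus give an approximation of rank at most $e^{b|F|}+1$. As $b$ is arbitrary, $\hcpa_\mu(\beta)=0$.

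(3)$\Rightarrow$(7)$\Rightarrow$(8). For the first implication take $g_s=g\circ s$. The second is trivial.

(7)$\Rightarrow$(1). Suppose that $f\in\fP_X$. Given $K$ and $\delta$, Proposition~\ref{P-dense} provides a function $g=f\chi$ with $\|g-f\|_\mu<\delta$ and $\fd_K(R_g)=0$. Since $\varphi_{g,\lambda}\le\lambda R_g$ for all $\lambda$, condition (7) fails.

(8)$\Rightarrow$(1). Argue in the same way, with $\mathcal K$ the collection of all nonempty finite subsets of $G$.

Now let $f\in C(X)$. Then (1)$\Rightarrow$(10) is Proposition~\ref{P-pair}, and (10)$\Rightarrow$(3) is proved like (2)$\Rightarrow$(3). Finally, $f$ descends to the topological factor generated by its orbit, whose $L^\infty$ algebra is $N$. So (1)$\Leftrightarrow$(9) by the maximality of $\fP_X$.
\end{proof}

\begin{remark}
Suppose that $G$ is amenable. The function $\varphi_{g,\lambda}$ satisfies Shearer's inequality, because subfamilies of $\lambda$-$\ell_1$-families are again such. By the infimum rule \cite{DFR}, the limit of $\varphi_{g,\lambda}(F)/|F|$ along F{\o}lner sets equals the infimum over all nonempty finite sets. Hence it equals $\fd_K(\varphi_{g,\lambda})$ for every $K$. Thus (7) is condition (9) of \cite[Theorem~3.7]{KL09}, and the ergodicity, countability, and metrizability assumptions made there are unnecessary.
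\end{remark}

The \emph{naive topological entropy} of a compact $G$-space is the supremum over finite open covers $\cU$ of $\inf_F|F|^{-1}\ln N(\cU^F)$, where $N(\cdot)$ is the least size of a subcover \cite{Bur}.

\begin{theorem}\label{T-model}
Suppose that $G$ is countable. Then $\fA=\{g\in M:\fd(R_g)=0\}$ is an invariant unital $C^*$-subalgebra of $\fP_X$ which is dense in it for $\|\cdot\|_\mu$. The spectrum of every invariant unital $C^*$-subalgebra of $\fA$ has zero naive topological entropy.

Consequently the action has zero naive entropy if and only if it has a topological model with zero naive topological entropy. If $(X,\mu)$ is standard, the model can be taken metrizable.
\end{theorem}

\begin{proof}
The set $\fA$ is self-adjoint. It is invariant because $R_{g\circ s}(W)=R_g(sW)$, norm closed because $R_g(W)\le|W|\|g\|$, and unital because $R_1(W)\le|W|^{1/2}$. By Lemma~\ref{L-sum} it is a linear subspace, and by Lemma~\ref{L-Rad}(3), applied to real and imaginary parts, it is an algebra. It lies in $\fP_X$ by (1)$\Rightarrow$(3) of Theorem~\ref{T-main}, and it is dense there by Proposition~\ref{P-dense}.

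Let $C(Y)$ be an invariant unital $C^*$-subalgebra of $\fA$, and let $\cU=\{A_1^\comp,A_2^\comp\}$ be an open cover of $Y$. Choose a real $g\in C(Y)$ equal to $1$ on $A_1$ and to $-1$ on $A_2$. If the pairs $(s^{-1}A_1,s^{-1}A_2)$ are independent over $J\subseteq KF$, then $R_g(KF)\ge|J|$. Given $K$ and $b$, take $c$ from Lemma~\ref{L-comb} and choose $F$ with $R_g(KF)<c|F|$. Then $\ln N(\cU^{KF})<b|K||F|$. So $\fd(W\mapsto\ln N(\cU^W))=0$. Every finite open cover is refined by a join of two-element open covers, and hence $Y$ has zero naive topological entropy by Lemma~\ref{L-sum}.

If $\fP_X=M$, the spectrum of $\fA$ is the desired model. In the standard case we use instead the subalgebra generated by the orbits of countably many elements of $\fA$ that are dense in $L^2$.

Conversely, suppose that $\fP_X\ne M$. By Proposition~\ref{P-pair} every model has a nondiagonal $\mu$-IE-pair. Let $\cU$ consist of the complements of disjoint closed neighbourhoods of its points. By Lemma~\ref{L-indep}, $\fd_K(H_\cU)>0$ for some $K$. Since $\ln N(\cU^{KF})\ge H_\cU(KF)$, the open cover $\cU^K$ has positive naive entropy.
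\end{proof}

The converse direction just proved is also a consequence of Burton's inequality between the two naive entropies \cite{Bur} in the metrizable case. For nonamenable countable $G$ both entropies take only the values $0$ and $\infty$ \cite{Bow20,Bur}. So for these groups the naive measure entropy is the minimum of the naive topological entropies of the models.

Our cutoffs are not projections, and we have not been able to settle the following.

\begin{question}
Can the model in Theorem~\ref{T-model} always be taken zero-dimensional?
\end{question}

For countable amenable groups the next result is due to Glasner, Thouvenot, and Weiss \cite{GTW} and Danilenko \cite{Dan}, by means of orbit equivalence. A sofic version under additional hypotheses is in \cite{Hay2}.

\begin{corollary}\label{C-product}
For any two probability-measure-preserving actions of $G$ on $(X,\mu)$ and $(Y,\nu)$ we have $\fP_{X\times Y}=\fP_X\mathbin{\overline\otimes}\fP_Y$.
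\end{corollary}

\begin{proof}
The inclusion $\supseteq$ is clear. For a real contraction $w\in L^\infty(Y,\nu)$ put $T_wg=\int g(\cdot,y)w(y)\,d\nu(y)$. Then
\[ (T_wg)\circ s=\int(g\circ s)(\cdot,y)\,w(sy)\,d\nu(y). \]
Applying Lemma~\ref{L-Rad}(2) for each $y$, we get $R_{T_wg}\le2R_g$ for real $g$.

Let $f\in\fP_{X\times Y}$ be real. For each $K$, Proposition~\ref{P-dense} shows that $f$ is an $L^2$ limit of real functions $g$ with $\fd_K(R_g)=0$. The same is then true of $T_wf$, so that $T_wf\in\fP_X$ by Theorem~\ref{T-main}. As $w$ is arbitrary, $f\in L^2(\fP_X)\otimes L^2(Y)$. By symmetry $f\in L^2(X)\otimes L^2(\fP_Y)$, and the result follows.
\end{proof}

\section{Combinatorial independence and the outer Pinsker algebra}\label{S-sofic}

In this section $G$ is countably infinite, $\Sigma=\{\sigma_i:G\to{\rm Sym}(d_i)\}$ is a sofic approximation, and $(X,\mu)$ is standard. We write $[d]=\{1,\dots,d\}$.

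\subsection{Microstates and measure IE-pairs}

Let $\tau=(L,F,\delta)$ range over triples consisting of a finite set $L\subseteq M$ of $[0,1]$-valued functions, a finite set $F\subseteq G$, and $\delta>0$. These are directed by enlarging $L$ and $F$ and decreasing $\delta$. Let $\Map(\tau,i)$ be the set of maps $\phi:[d_i]\to\Omega$ such that
\[ \frac1{d_i}\sum_v\big|u(\phi(\sigma_i(s)v))-u(s\phi(v))\big|<\delta\qquad(u\in L,\ s\in F). \]
Let $\Map_\mu(\tau,i)$ consist of those which also satisfy $|d_i^{-1}\sum_vu(\phi(v))-\mu(u)|<\delta$ for $u\in L$. We say that the action \emph{has microstates} if, for every $\tau$, the set $\Map_\mu(\tau,i)$ is nonempty for all large $i$.

For a finite Borel cover $\cU$ of $\Omega$ and $\cM\subseteq\Omega^d$, let $N(\cU,\cM)$ be the least positive number of products of members of $\cU$ needed to cover $\cM$. Put
\[ h^\Sigma_\mu(\cU)=\inf_\tau\limsup_{i\to\infty}\frac1{d_i}\ln N(\cU,\Map_\mu(\tau,i)). \]
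This increases under refinement and is subadditive under joins. A map $\phi$ corresponds to the homomorphism $A\mapsto\phi^{-1}(A)$ on clopen sets. So for clopen partitions $h^\Sigma_\mu$ is Kerr's local sofic entropy \cite{Kerr}, with $-\infty$ replaced by $0$. With the same convention, its supremum over clopen partitions is the sofic measure entropy.

Let $\cQ$ be a clopen partition with a bounded number of members. By Stirling's formula,
\begin{equation}\label{E-Stirling}
h^\Sigma_\mu(\cQ)\to0\quad\text{as the measure of one member of $\cQ$ tends to $1$.}
\end{equation}
Hence the clopen sets $A$ with $h^\Sigma_\mu(\{A,A^\comp\})=0$ form an algebra which is closed in measure. They are therefore the projections of a von Neumann subalgebra $\fP^\Sigma_X$, the \emph{outer Pinsker algebra} (see \cite{Hay1}).

The following definitions are modelled on the topological ones in \cite{KL13}. A pair $(x_1,x_2)\in\Omega^2$ is a \emph{$(\Sigma,\mu)$-IE-pair} if for all neighbourhoods $U_1,U_2$ of its points there is a $c>0$ with this property: for every $\tau$ and infinitely many $i$, the pairs
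\[ \big(\{\phi\in\Map_\mu(\tau,i):\phi(v)\in U_1\},\ \{\phi\in\Map_\mu(\tau,i):\phi(v)\in U_2\}\big) \]
are independent over a set of at least $cd_i$ indices $v$. A function $g\in M$ has \emph{positive $\Sigma$-$\ell_1$-isomorphism density} if there are $c,\lambda>0$ such that, for every $\tau$ and infinitely many $i$, at least $cd_i$ of the functions $\phi\mapsto g(\phi(v))$ form a $\lambda$-$\ell_1$-family in $\ell_\infty(\Map(\tau,i))$. Using $\Map_\mu(\tau,i)$ instead defines \emph{positive $(\Sigma,\mu)$-$\ell_1$-isomorphism density}.

For $\cM\subseteq\Omega^d$ put $r(g,\cM)=d^{-1}\Eb\sup_{\phi\in\cM}|\sum_v\omega_vg(\phi(v))|$, an empty supremum being $0$. Define seminorms on $M$ by
\[ \rho(g)=\inf_\tau\limsup_{i\to\infty}r(g,\Map(\tau,i)),\qquad\rho_\mu(g)=\inf_\tau\limsup_{i\to\infty}r(g,\Map_\mu(\tau,i)). \]
By \eqref{E-lower}, positivity of either density implies positivity of the corresponding seminorm. Relabelling the signs by $\sigma_i(s)$ shows that both seminorms are invariant.

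\begin{lemma}\label{L-conv}
For a finitely supported real function $a$ on $G$ and $g\in M$, put $a\cdot g=\sum_sa_s\,g\circ s$. Then $\rho(a\cdot g)\le\|a\|_2\|g\|$ and $\rho_\mu(a\cdot g)\le\|a\|_2\|g\|_\mu$. In particular $\rho_\mu(g)\le\|g\|_\mu$, and every $(W,\eta)$-cutoff $\chi$ satisfies $\rho(\chi)\le\eta+|W|^{-1/2}$.
\end{lemma}

\begin{proof}
For large $\tau$ and $\phi\in\Map(\tau,i)$, the sum $d_i^{-1}\sum_v\omega_v(a\cdot g)(\phi(v))$ is uniformly close to $d_i^{-1}\sum_vb_v\,g(\phi(v))$, where $b_v=\sum_sa_s\omega_{\sigma_i(s)^{-1}v}$. Since $\Sigma$ is asymptotically free, $d_i^{-1}\sum_v\Eb\,b_v^2\to\|a\|_2^2$. The mean of $|g\circ\phi|^2$ is at most $\|g\|^2$, and it is close to $\|g\|_\mu^2$ if $\phi\in\Map_\mu(\tau,i)$. Both estimates now follow from the Cauchy--Schwarz inequality. For the last assertions take $a$ to be the point mass at $e$ and the uniform distribution on $W$, respectively.
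\end{proof}

\begin{lemma}\label{L-soficpair}
For $f\in M$ the following are equivalent:
\begin{enumerate}
\item $f\notin\fP^\Sigma_X$,
\item $f$ separates the two points of some $(\Sigma,\mu)$-IE-pair,
\item $f$ has positive $(\Sigma,\mu)$-$\ell_1$-isomorphism density,
\item $\rho_\mu(f)>0$.
\end{enumerate}
In particular $\fP^\Sigma_X$ is invariant and contains all invariant functions.
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). For some closed $C\subseteq\Cb$, the clopen set $A_1$ supporting the spectral projection of $f$ over $C$ has $h^\Sigma_\mu(\{A_1,A_1^\comp\})>0$. Let $A_2$ support the spectral projection over $\{z:\dist(z,C)\ge\gamma\}$. As in Proposition~\ref{P-pair}, with \eqref{E-Stirling} in place of \eqref{E-cont}, we have $h^\Sigma_\mu(\{A_1^\comp,A_2^\comp\})>0$ for small $\gamma>0$. Apply Lemma~\ref{L-local} to the class of covers with $h^\Sigma_\mu=0$, and then Lemma~\ref{L-comb} with $Y=\Map_\mu(\tau,i)$ and $W=[d_i]$. This gives a $(\Sigma,\mu)$-IE-pair in $A_1\times A_2$.

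(2)$\Rightarrow$(3)$\Rightarrow$(4). Use Lemma~\ref{L-Dor} and \eqref{E-lower}.

(4)$\Rightarrow$(1). By Lemma~\ref{L-Rad}(1), $\rho_\mu$ vanishes on the projections of $\fP^\Sigma_X$. Hence it vanishes on all of $\fP^\Sigma_X$.

The last assertion follows from (4), the invariance of $\rho_\mu$, and Lemma~\ref{L-conv}.
\end{proof}

\subsection{Comparison with topological microstates}

Write $\PS$ for the conditional expectation onto $\fP^\Sigma_X$. The next lemma rests on the relative spectral gap discovered by Hayes \cite{Hay1}, of which we include a short proof.

\begin{lemma}\label{L-gap}
If $G$ is nonamenable, then every invariant state $\nu$ on $M$ satisfies $\nu\circ\PS=\nu$.
\end{lemma}

\begin{proof}
Extend $\rho_\mu$ by continuity to real $L^2(X,\mu)$. If $\rho_\mu(\xi)=0$, then $\rho_\mu$ vanishes on the truncations of $\xi$ by Lemma~\ref{L-Rad}(2), and so $\xi\in L^2(\fP^\Sigma_X)$.

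By Kesten's criterion there are a finitely supported symmetric probability measure $q$ on $G$ and $r<1$ with $\|q^{*n}\|_2\le r^n$ for all $n$. Let $T\xi=q\cdot\xi$ and fix $r'\in(r,1)$. If $\xi$ lies in the spectral subspace of $T$ over $[r',1]$, then $\xi=T^n\xi_n$ with $\|\xi_n\|_\mu\le r'^{-n}\|\xi\|_\mu$. Lemma~\ref{L-conv} gives $\rho_\mu(\xi)\le(r/r')^n\|\xi\|_\mu\to0$. So this subspace lies in $L^2(\fP^\Sigma_X)$, and therefore
\[ (1-r')\|\xi-\PS\xi\|_\mu^2\le\langle(1-T)\xi,\xi\rangle\qquad\text{for all }\xi. \]

By Day's convexity argument, $\nu$ is the weak$^*$ limit of a net of probability densities $w_j$ with $\mu(|w_j\circ s-w_j|)\to0$ for all $s\in G$. The unit vectors $\xi_j=w_j^{1/2}$ are asymptotically invariant, so $\|\xi_j-\PS\xi_j\|_\mu\to0$. If $\PS u=0$, it follows that $\nu(u)=\lim\mu(u\xi_j^2)=\lim\mu(u(\PS\xi_j)^2)=0$.
\end{proof}

\begin{lemma}\label{L-glue}
Let $(X',\mu')$ be a second system, with spectrum $\Omega'$. Let $\tau=(L,F,\delta)$ be a triple for $X$, and let $\Phi_1,\dots,\Phi_k:\Omega'\times\Omega\to\Omega$ be continuous. Suppose that for every invariant probability measure $\kappa$ on $\Omega'\times\Omega$ with second marginal $\mu$ there is a $j$ such that
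\begin{equation}\label{E-glue}
\int|u(\Phi_j(sz))-u(s\Phi_j(z))|\,d\kappa(z)<\delta,\qquad|\kappa(u\circ\Phi_j)-\mu(u)|<\delta
\end{equation}
for all $u\in L$ and $s\in F$. Then there are triples $\tau'$ for $X'$ and $\tau''$ for $X$ such that, for all $i$, $\phi\in\Map(\tau',i)$, and $\psi\in\Map_\mu(\tau'',i)$, one of the maps $\Phi_j\circ(\phi,\psi)$ belongs to $\Map_\mu(\tau,i)$.

If \eqref{E-glue} is assumed only for $\kappa$ with marginals $\mu'$ and $\mu$, the same holds for $\phi\in\Map_{\mu'}(\tau',i)$.
\end{lemma}

\begin{proof}
Otherwise there is a net of counterexamples $\zeta=(\phi,\psi):[d_i]\to\Omega'\times\Omega$ indexed by $(\tau',\tau'')$. Pass to a subnet along which the empirical measures of $\zeta$ converge to some $\kappa$. For $s\in G$ and $w\in C(\Omega'\times\Omega)$, the mean over $v$ of $|w(\zeta(\sigma_i(s)v))-w(s\zeta(v))|$ tends to zero. This holds by definition when $w$ depends on one variable, and in general by the Stone--Weierstrass theorem. Thus $\kappa$ is invariant, and it has the required marginals. Take $j$ as in \eqref{E-glue} and apply the preceding observation to $w=u\circ\Phi_j$. It shows that eventually $\Phi_j\circ\zeta\in\Map_\mu(\tau,i)$, a contradiction.
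\end{proof}

\begin{lemma}\label{L-soficstep}
Suppose that $G$ is nonamenable and that the action is ergodic and has microstates. Let $g\in\fP^\Sigma_X$ be a real contraction, let $W\subseteq G$ be finite, and let $\varepsilon,\eta\in(0,1)$. Then there is a $(W,\eta)$-cutoff $\chi\in\fP^\Sigma_X$ with $\rho(g\chi)\le14\varepsilon$.
\end{lemma}

\begin{proof}
Since $\rho_\mu(g)=0$, there is a $\tau=(L,F,\delta)$ with $\limsup_ir(g,\Map_\mu(\tau,i))<\varepsilon$. Enlarging $F$, we may assume by ergodicity that some probability vector $a$ supported on $F$ satisfies $\mu(|a\cdot u-\mu(u)|)<\delta/2$ for all $u\in L$. Enlarge $W$ so that $W\supseteq F\cup\{e\}$ and $|W|\ge\varepsilon^{-2}$. Decrease $\eta$ so that $\eta\le\varepsilon$ and $2\gamma+\eta<\delta/2$, where $\gamma=(|F|+1)\eta/\varepsilon$.

For $u\in L$ put $\bar u=\PS u-\mu(u)$. Apply Proposition~\ref{P-cutoff} to $N=\fP^\Sigma_X$ and the functions $\pm\bar u$, obtaining $E$ and $\chi$. For $0<\theta<\varepsilon$ let $Z_\theta=\{\chi>\theta\}\subseteq\Omega$. These are finitely many clopen sets, with indicators in $\fP^\Sigma_X$. Define $\Phi_\theta:\Omega^2\to\Omega$ by $\Phi_\theta(x,y)=x$ if $x\in Z_\theta$ and $\Phi_\theta(x,y)=y$ otherwise.

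We check \eqref{E-glue}. Let $\kappa$ be invariant with marginals $\nu$ and $\mu$. For $s\in F\cup E$ we have $\int_0^\varepsilon\nu(Z_\theta\triangle s^{-1}Z_\theta)\,d\theta\le\|\chi\circ s-\chi\|\le\eta$. Hence for some $\theta$ the set $Z=Z_\theta$ satisfies
\[ \sum_{s\in F}\nu(Z\triangle s^{-1}Z)+\frac1{|E|}\sum_{t\in E}\nu(Z\triangle t^{-1}Z)\le\gamma. \]
As $\Phi_\theta(sx,sy)=s\Phi_\theta(x,y)$ unless $x\in Z\triangle s^{-1}Z$, the first inequality in \eqref{E-glue} holds. Put $p=\boldsymbol 1_Z$. By Lemma~\ref{L-gap},
\[ \kappa(u\circ\Phi_\theta)-\mu(u)=\nu(p\bar u)+\int(1-p(x))(u(y)-\mu(u))\,d\kappa(x,y). \]
By invariance, the first term is within $\gamma$ of $\nu(p\,|E|^{-1}\sum_{t\in E}\bar u\circ t)$. This has modulus at most $\eta$, because $\chi>0$ on $Z$. Similarly the second term is within $\gamma$ of
\[ \int(1-p(x))\big((a\cdot u)(y)-\mu(u)\big)\,d\kappa(x,y), \]
which has modulus less than $\delta/2$. The second inequality in \eqref{E-glue} follows.

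Take $\tau'$ and $\tau''$ from Lemma~\ref{L-glue}. For large $i$ there is a $\psi\in\Map_\mu(\tau'',i)$. So for each $\phi\in\Map(\tau',i)$ there is a $\phi'\in\Map_\mu(\tau,i)$ agreeing with $\phi$ at every $v$ with $\chi(\phi(v))\ge\varepsilon$. For all $v$ we then have
\[ \big|(g\chi)(\phi(v))-g(\phi'(v))\chi(\phi(v))\big|\le2\varepsilon. \]
By Lemma~\ref{L-Rad}(3), applied to functions of the pair $(\phi,\phi')$, for every $\tau_1\ge\tau'$ and all large $i$,
\[ r(g\chi,\Map(\tau_1,i))\le2\varepsilon+4\,r(g,\Map_\mu(\tau,i))+4\,r(\chi,\Map(\tau_1,i)). \]
Thus $\rho(g\chi)\le6\varepsilon+4\rho(\chi)\le14\varepsilon$ by Lemma~\ref{L-conv}.
\end{proof}

The amenable case being covered by Theorem~\ref{T-main}, we state the last condition below for nonamenable groups.

\begin{theorem}\label{T-sofic}
For $f\in L^\infty(X,\mu)$ the following are equivalent:
\begin{enumerate}
\item $f\notin\fP^\Sigma_X$,
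\item $f$ separates the two points of some $(\Sigma,\mu)$-IE-pair,
\item $f$ has positive $(\Sigma,\mu)$-$\ell_1$-isomorphism density.
\end{enumerate}
If $G$ is nonamenable and the action is ergodic and has microstates, they are also equivalent to:
\begin{enumerate}
\item[(4)] there is a $\delta>0$ such that every $g\in M$ with $\|g-f\|_\mu<\delta$ has positive $\Sigma$-$\ell_1$-isomorphism density.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1), (2), and (3) is part of Lemma~\ref{L-soficpair}.

(1)$\Rightarrow$(4). Every $g$ sufficiently close to $f$ in $L^2$ lies outside $\fP^\Sigma_X$, and so satisfies (3). Now use $\Map_\mu(\tau,i)\subseteq\Map(\tau,i)$.

(4)$\Rightarrow$(1). It suffices to show that each $f\in\fP^\Sigma_X$ is an $L^2$ limit of functions in the kernel of $\rho$. By linearity we may assume that $f$ is a real contraction. Let $\eta\in(0,1)$, and let $W_1\subseteq W_2\subseteq\cdots$ be finite sets with $|W_n|\ge4^n$. By Lemma~\ref{L-soficstep} we can recursively choose $(W_n,2^{-n}\eta)$-cutoffs $\chi_n\in\fP^\Sigma_X$ with $\rho(f\chi_1\cdots\chi_n)\le2^{-n}$. Put $g=f\prod_n\chi_n$, which agrees with $f$ off a set of measure at most $\eta$. The product $\prod_{k>n}\chi_k$ is a $(W_n,2^{-n})$-cutoff. Lemmas~\ref{L-Rad}(3) and~\ref{L-conv} therefore give $\rho(g)\le4\cdot2^{-n}+8\cdot2^{-n}$ for every $n$. Hence $\rho(g)=0$.
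\end{proof}

We do not know whether the assumptions on the action are needed for (4). We conclude with a global counterpart of that condition. It uses the variational principle \cite[Theorem~6.1]{KL11}: the sofic topological entropy of a compact metrizable $G$-space is the supremum of the sofic entropies of its invariant measures.

\begin{theorem}\label{T-inverse}
Suppose that the action is ergodic and has microstates with respect to $\Sigma$. Then the sofic topological entropy of the model $Y$ in Theorem~\ref{T-cone} equals the sofic measure entropy of $(X,\mu)$. In particular, the latter is the minimum of the sofic topological entropies of the metrizable topological models.
\end{theorem}

\begin{proof}
By the variational principle it suffices to show that each invariant measure $\nu=\pi_*(m\times\mu)$ on $Y$ has sofic entropy at most that of $\mu$. Let $\Omega'$ be the spectrum of $L^\infty(Y,\nu)$. Let $Z\subseteq\Omega'$ be the invariant clopen set corresponding to the complement of the point $\pi(\{0\}\times X)$. Over $Z$ the system is $((0,1],m)\times(X,\mu)$. So there is a continuous equivariant map $\varpi:Z\to\Omega$ carrying $\nu|_Z$ to $\nu(Z)\mu$.

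Define a continuous equivariant map $\Phi:\Omega'\times\Omega\to\Omega$ by $\Phi(x,y)=\varpi(x)$ for $x\in Z$ and $\Phi(x,y)=y$ otherwise. Let $\kappa$ be invariant with marginals $\nu$ and $\mu$. Its restriction to $Z^\comp\times\Omega$ projects to an invariant measure on $\Omega$ dominated by $\mu$, which by ergodicity is $\nu(Z^\comp)\mu$. Thus $\Phi_*\kappa=\mu$, and the second form of Lemma~\ref{L-glue} applies to every $\tau$.

For a clopen partition $\cP$ of $\Omega$ put $\cP'=\{Z^\comp\}\cup\varpi^{-1}(\cP)$. Given $\tau$, take $\tau',\tau''$ from that lemma, and for large $i$ fix $\psi\in\Map_\mu(\tau'',i)$. The $\cP'$-name of $\phi\in\Map_\nu(\tau',i)$ is determined by $\phi^{-1}(Z)$ and the $\cP$-name of $\Phi\circ(\phi,\psi)\in\Map_\mu(\tau,i)$. Partitions into invariant sets have zero entropy by Lemma~\ref{L-soficpair}. So for any clopen partition $\cQ$ of $\Omega'$ into invariant sets,
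\[ h^\Sigma_\nu(\cP'\vee\cQ)\le h^\Sigma_\nu(\{Z,Z^\comp\})+h^\Sigma_\mu(\cP)+h^\Sigma_\nu(\cQ)=h^\Sigma_\mu(\cP). \]
Every clopen partition of $\Omega'$ can be approximated in measure by coarsenings of partitions of the form $\cP'\vee\cQ$. An application of \eqref{E-Stirling} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bow16}
L. Bowen. Zero entropy is generic. {\it Entropy} {\bf 18} (2016), 220.

\bibitem{Bow20}
L. Bowen. Examples in the entropy theory of countable group actions. {\it Ergod.\ Th.\ Dynam.\ Sys.} {\bf 40} (2020), 2593--2680.

\bibitem{Bur}
P. Burton. Naive entropy of dynamical systems. {\it Israel J. Math.} {\bf 219} (2017), 637--659.

\bibitem{OQ}
J. Buzzi, N. Chandgotia, M. Foreman, S. Gao, F. Garc\'ia-Ramos, A. Gorodetski, F. Le Ma\^itre, F. Rodr\'iguez-Hertz, and M. Sabok. Open questions in descriptive set theory and dynamical systems. arXiv:2305.00248.

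\bibitem{Dan}
A. I. Danilenko. Entropy theory from the orbital point of view. {\it Monatsh.\ Math.} {\bf 134} (2001), 121--141.

\bibitem{Dor}
L. E. Dor. On sequences spanning a complex $l_1$-space. {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 47} (1975), 515--516.

\bibitem{DFR}
T. Downarowicz, B. Frej, and P.-P. Romagnoli. Shearer's inequality and infimum rule for Shannon entropy and topological entropy. {\it Contemp.\ Math.} {\bf 669} (2016), 63--75.

\bibitem{Elton}
J. Elton. Sign-embeddings of $l_1^n$. {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 279} (1983), 113--124.

\bibitem{GL}
F. Garc\'ia-Ramos and H. Li. Local entropy theory and applications. arXiv:2401.10012.

\bibitem{GTW}
E. Glasner, J.-P. Thouvenot, and B. Weiss. Entropy theory without a past. {\it Ergod.\ Th.\ Dynam.\ Sys.} {\bf 20} (2000), 1355--1370.

\bibitem{GW}
E. Glasner and B. Weiss. Quasi-factors of zero entropy systems. {\it J. Amer.\ Math.\ Soc.} {\bf 8} (1995), 665--686.

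\bibitem{Hay1}
B. Hayes. Mixing and spectral gap relative to Pinsker factors for sofic groups. arXiv:1509.07839.

\bibitem{Hay2}
B. Hayes. Relative entropy and the Pinsker product formula for sofic groups. arXiv:1605.01747.

\bibitem{Kerr}
D. Kerr. Sofic measure entropy via finite partitions. {\it Groups Geom.\ Dyn.} {\bf 7} (2013), 617--632.

\bibitem{KL07}
D. Kerr and H. Li. Independence in topological and $C^*$-dynamics. {\it Math.\ Ann.} {\bf 338} (2007), 869--926.

\bibitem{KL09}
D. Kerr and H. Li. Combinatorial independence in measurable dynamics. {\it J. Funct.\ Anal.} {\bf 256} (2009), 1341--1386. Numbering refers to arXiv:0705.3424.

\bibitem{KL11}
D. Kerr and H. Li. Entropy and the variational principle for actions of sofic groups. {\it Invent.\ Math.} {\bf 186} (2011), 501--558.

\bibitem{KL13}
D. Kerr and H. Li. Combinatorial independence and sofic entropy. {\it Commun.\ Math.\ Stat.} {\bf 1} (2013), 213--257.

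\bibitem{Kesten}
H. Kesten. Symmetric random walks on groups. {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 92} (1959), 336--354.

\bibitem{LT}
M. Ledoux and M. Talagrand. {\it Probability in Banach Spaces.} Springer, Berlin, 1991.

\bibitem{LR}
H. Li and Z. Rong. Combinatorial independence and naive entropy. {\it Ergod.\ Th.\ Dynam.\ Sys.} {\bf 41} (2021), 2136--2147.

\bibitem{Tropp}
J. A. Tropp. An introduction to matrix concentration inequalities. {\it Found.\ Trends Mach.\ Learn.} {\bf 8} (2015), 1--230.

\bibitem{Voi}
D. V. Voiculescu. Dynamical approximation entropies and topological entropy in operator algebras. {\it Comm.\ Math.\ Phys.} {\bf 170} (1995), 249--281.

\bibitem{Weiss}
B. Weiss. On the Jewett--Krieger theorem for amenable groups. arXiv:2501.04445.

\bibitem{Zhang}
G. Zhang. Local variational principle concerning entropy of a sofic group action. {\it J. Funct.\ Anal.} {\bf 262} (2012), 1954--1985.

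\end{thebibliography}
\end{document}
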